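\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}

\def\R {{\mathbb{R}}}
\def\C {{\mathbb{C}}}
\def\T {{\mathbb{T}}}
\def\Ga{{\Gamma}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\numberwithin{equation}{section}

\begin{document}

\title[Cuts and the second Betti number]{On cuts in GKM graphs and the second Betti number: a short proof of Luo's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D20, 55N91, 05C40}
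\keywords{graph cohomology, Betti numbers, edge cuts}

\begin{abstract}
Luo proved an inequality in graph cohomology which implies that a Hamiltonian GKM manifold of dimension $2d\geq 4$, with $m$ fixed points and moment map in general position, has second Betti number at most $(m-2)/(d-1)$. We give a short proof of this inequality and of the two connectivity theorems that accompany it. The proof consists of restricting a cohomology class to one side of a cut and then counting edges. With one additional lemma, it also shows that for manifolds the bound and the edge-connectivity theorem hold without general position.
\end{abstract}

\maketitle \tableofcontents

\section{\bf Introduction}\label{sec:intro}

The theorem of Goresky, Kottwitz and MacPherson \cite{GKM} reads off the equivariant cohomology of certain torus actions from a graph. Let a torus $\T$ act in a Hamiltonian fashion on a compact connected symplectic manifold $M$ of dimension $2d$. We call $M$ a {\it Hamiltonian GKM manifold} if the fixed points are isolated and the weights at each of them are pairwise linearly independent. The fixed points and the invariant two-spheres are then the vertices and edges of a connected simple graph, regular of degree $d$, called the {\it GKM graph}. The weight of a sphere is a non-zero multiple of the difference of the moment images of its poles. A generic two-dimensional subtorus has the same graph, so we take $\T$ to be two-dimensional.

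Guillemin and Zara \cite{GZ} made the cohomology of such graphs a subject of its own. We work in the following combinatorial setting, which is that of Luo \cite{Luo}.

\begin{setup}\label{setup}
The graph $\Ga=(V,E)$ is finite and simple, and $m=|V|$. The map $\phi:V\to\R^2$ is in {\it general position}: it is injective and no line contains three points of $\phi(V)$. We put $R=\C[x,y]$, graded by degree, and identify $(p_1,p_2)\in\R^2$ with the linear form $p_1x+p_2y$. Name the two ends of each edge $e^+$ and $e^-$ arbitrarily, and let $\alpha(e)=\phi(e^+)-\phi(e^-)$. The {\it graph cohomology} is the graded $R$-algebra
\[
H_\T^*(\Ga)=\left\{(f_v)\in R^V \ \middle|\ \alpha(e)\mbox{ divides } f_{e^+}-f_{e^-}\mbox{ for every }e\in E\right\}.
\]
Its homogeneous elements are called {\it classes}.
\end{setup}

This algebra is a free $R$-module (Theorem~\ref{thm:free}), which permits the following definition.

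\begin{definition}[\cite{Luo}]
The {\it characteristic number} $c_i=c_i(\Ga)$ is the number of elements of degree $i$ in a homogeneous $R$-basis of $H_\T^*(\Ga)$.
\end{definition}

Suppose that $\Ga$ is the GKM graph of $M$ and $\phi$ is the moment map on the fixed points, in general position or not. Restriction to the fixed points identifies $H_\T^{2k}(M;\C)$ with $H_\T^k(\Ga)$ \cite{GKM}, and $H^*_\T(M;\C)\cong H^*(M;\C)\otimes R$ as $R$-modules \cite{Kirwan}. The odd Betti numbers vanish and the even ones add up to $m$. Together with Poincar\'e duality, this gives
\begin{equation}\label{eq:betti}
c_i=\beta_{2i}(M),\qquad c_d=1,\qquad c_{d-1}=\beta_2(M).
\end{equation}

The main theorem of \cite{Luo} states that if $\Ga$ is connected and regular of degree $d\geq2$, and $c_d=1$, then
\begin{equation}\label{eq:main}
c_{d-1}\leq\frac{m-2}{d-1}.
\end{equation}
Its motivation was a question of Tolman.

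\begin{question}[{\cite[Problem 4.3]{Banff}}]
For a Hamiltonian circle action with isolated fixed points on a compact symplectic manifold, are the even Betti numbers non-decreasing up to the middle dimension?
\end{question}

Inequality \eqref{eq:main} gives a positive answer for Hamiltonian GKM manifolds of dimension $8$ and $10$ with moment map in general position. In these two dimensions the question has since been settled in full, by Cho and Kim \cite{CK} and by Cho \cite{Cho} respectively. Their arguments use the signs in the localization formula and do not address \eqref{eq:main} for general $d$. The only earlier proof of \eqref{eq:main} that we know is Luo's, whose case $d=4$ is repeated in the language of rigidity theory in \cite{Luo2}.

That proof studies the linear relations among certain vectors attached to the edges. It computes the cohomology of complete graphs, and uses the result in an argument with three cases to replace each side of a small cut by a complete graph. This yields a Disconnecting Lemma. The lemma justifies a trimming algorithm, which is then run inside an induction over an auxiliary class of graphs.

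We keep Luo's spaces of relations and his idea of removing a vertex of degree $d-1$, but none of the machinery just described. Our observation is that a relation can be paired with a class that has been set to zero on one side of a cut. Only the edges of the cut contribute, and a product of linear classes isolates any one of them. This is the Cut Lemma of Section~\ref{sec:char}, which follows a short proof of freeness in Section~\ref{sec:free}. It gives both of Luo's connectivity theorems in Section~\ref{sec:conn}. It also shows that the support of a relation has no small cuts, so there is nothing to trim, and in Section~\ref{sec:bound} a single edge count proves \eqref{eq:main}. No result of \cite{Luo} is assumed.

Section~\ref{sec:all} is not needed for Luo's theorems. There we show that the edge-connectivity theorem and the bound on $\beta_2$ hold for every Hamiltonian GKM manifold, a statement we have not found in the literature.

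\section{\bf Freeness of the graph cohomology}\label{sec:free}

We first check that the characteristic numbers are defined. Luo proves this with vector bundles on $\C P^1$. The argument below is a variant of the depth argument of Goertsches, Konstantis and Zoller \cite[Section 4]{GKZ}, and does not use general position.

\begin{theorem}\label{thm:free}
The $R$-module $H_\T^*(\Ga)$ has a finite homogeneous basis.
\end{theorem}
\begin{proof}
It is isomorphic to the kernel of the map of graded free modules
\[
R^V\oplus R(-1)^E\to R^E,\qquad (f,g)\mapsto\big(f_{e^+}-f_{e^-}-\alpha(e)g_e\big)_{e\in E}.
\]
Since $R$ has two variables, such a kernel is graded free by Hilbert's syzygy theorem.
\end{proof}

\section{\bf Cuts and characteristic numbers}\label{sec:char}

In this section we introduce the spaces of relations, prove the Cut Lemma, and express the dimensions of these spaces through the $c_i$.

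\begin{notation}
For an edge $e$, let $L_e$ be the line through $\phi(e^+)$ and $\phi(e^-)$, and fix a non-zero vector $\xi_e$ normal to $L_e$. A homogeneous polynomial is divisible by $\alpha(e)$ exactly when it vanishes at $\xi_e$. Hence $H_\T^k(\Ga)$ is the kernel of
\[
D_k:R_k^V\to\C^E,\qquad (D_kf)(e)=f_{e^+}(\xi_e)-f_{e^-}(\xi_e).
\]
Here $R_k$ is the space of forms of degree $k$. We allow $k=-1$, with $R_{-1}=0$. The space of {\it relations} in degree $k$ is
\[
Z_k=\Big\{z\in\C^E\ \Big|\ \sum_{e\in E}z(e)\,(D_kf)(e)=0\mbox{ for all }f\in R_k^V\Big\}.
\]
Its dimension is called $s_k$ in \cite{Luo}.

A class $h$ has a {\it value} $h(e)=h_{e^+}(\xi_e)=h_{e^-}(\xi_e)$ on each edge, and values multiply when classes do. For $p\in\R^2$ we have the degree one class $\omega_p=(\phi(v)-p)_{v\in V}$, a translate of the equivariant symplectic class. It satisfies
\begin{equation}\label{eq:omega}
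\omega_p(e)=0\iff p\in L_e.
\end{equation}
Finally, for $A\subseteq V$, the {\it cut} $\partial A$ is the set of edges with exactly one end in $A$.
\end{notation}

The next lemma takes the place of both the Deleting Lemma and the Disconnecting Lemma of \cite{Luo}. Its proof combines two classical devices: the balance of forces across a cut in statics, and interpolation by products of linear forms.

\begin{lemma}[Cut Lemma]\label{lem:cut}
Let $z\in Z_k$, $A\subseteq V$ and $S=\partial A\cap\supp z$.
\begin{enumerate}
\item[(a)] No class of degree at most $k$ is non-zero on exactly one edge of $S$.
\item[(b)] Either $S=\emptyset$ or $|S|\geq k+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $h$ is such a class and $e$ is the edge. Multiplying by a power of $\omega_p$ with $p\notin L_e$, we may assume that $h$ has degree $k$. Let $f\in R_k^V$ agree with $h$ on $A$ and be zero elsewhere. Then $D_kf$ equals $\pm h$ on each edge of $\partial A$ and vanishes on all other edges. Pairing with $z$ gives $z(e)h(e)=0$, a contradiction.

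(b) Let $e\in S$. By general position, distinct edges span distinct lines, so for every other $e'\in S$ we can choose a point $p\in L_{e'}\setminus L_e$. By \eqref{eq:omega}, the product of these $|S|-1$ classes $\omega_p$ is non-zero on $e$ and zero on the rest of $S$. Hence $|S|-1>k$ by (a).
\end{proof}

The following dimension count is a form of \cite[Proposition 3.4]{Luo}.

\begin{proposition}\label{prop:dim}
If $\Ga$ is regular of degree $d\geq1$, then $\dim Z_{d-2}=c_d$. If $d\geq2$, then also $\dim Z_{d-3}=c_{d-1}+2c_d$.
\end{proposition}
\begin{proof}
Write $t_+=\max(t,0)$. Since $Z_k$ is the annihilator of the image of $D_k$, for all $k\geq-1$ we have
\[
\dim Z_k=|E|-(k+1)m+\dim H^k_\T(\Ga)=|E|-(k+1)m+\sum_i(k+1-i)_+\,c_i.
\]
The Cut Lemma, applied to single vertices, shows that $Z_k=0$ for $k\geq d-1$. So $|E|-(k+1)m+\sum_i(k+1-i)c_i$ vanishes for large $k$, and being a polynomial in $k$, it vanishes for all $k$. Subtracting it leaves
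\[
\dim Z_k=\sum_i(i-k-1)_+\,c_i.
\]
Taking $k=d-1$ shows that $c_i=0$ for $i>d$. Now take $k=d-2$ and $k=d-3$.
\end{proof}

\section{\bf Connectivity of GKM graphs}\label{sec:conn}

Here we recover Theorems 4.3 and 4.4 of \cite{Luo}. By \eqref{eq:betti}, both apply to the graph of a Hamiltonian GKM manifold with moment map in general position. Only the first is needed for \eqref{eq:main}.

\begin{definition}
A graph is {\it $n$-edge-connected} (respectively {\it $n$-vertex-connected}) if it cannot be disconnected by deleting fewer than $n$ edges (respectively vertices).
\end{definition}

\begin{theorem}\label{thm:edge}
If $\Ga$ is connected and regular of degree $d$, and $c_d=1$, then $\Ga$ is $d$-edge-connected.
\end{theorem}

\begin{theorem}\label{thm:vertex}
Under the same hypotheses, $\Ga$ is $(\lceil d/2\rceil+1)$-vertex-connected.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
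By Proposition~\ref{prop:dim} there is a non-zero $z\in Z_{d-2}$. By the Cut Lemma, $\supp z$ contains all or none of the $d$ edges at each vertex. As $\Ga$ is connected, $\supp z=E$. The Cut Lemma now says that every non-empty cut has at least $d$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $U$ be a minimal disconnecting set of vertices, and let $v\in U$. By minimality, $v$ has a neighbor in every component of $\Ga-U$. So some component, with vertex set $A$, contains exactly $j$ neighbors of $v$, where $1\leq j\leq\lfloor d/2\rfloor$. Fix an edge $e$ from $v$ to $A$. Let $W$ consist of $U\setminus\{v\}$ and the $j-1$ neighbors of $v$ in $A$ that are not on $e$.

The set $W$ meets every edge of $\partial A$ except $e$, and by general position $\phi(W)$ misses $L_e$. So $\prod_{w\in W}\omega_{\phi(w)}$ is non-zero on exactly one edge of $\partial A$. Part (a) of the Cut Lemma, with $z$ as in the previous proof, gives $|U|+j-2\geq d-1$. Thus $|U|\geq\lceil d/2\rceil+1$.
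\end{proof}

\section{\bf The upper bound for the second Betti number}\label{sec:bound}

We come to the main theorem, which is Theorem 5.1 of \cite{Luo}.

\begin{theorem}\label{thm:bound}
Let $\Ga$ be connected and regular of degree $d\geq2$, with $c_d=1$. Then $c_{d-1}\leq\dfrac{m-2}{d-1}$. In particular, a Hamiltonian GKM manifold $M$ of dimension $2d$, with $m$ fixed points and moment map in general position, satisfies
\[
\beta_2(M)=\beta_{2d-2}(M)\leq\frac{m-2}{d-1}.
\]
\end{theorem}

\begin{corollary}\label{cor:unimodal}
If such an $M$ has dimension $8$ or $10$, then $\beta_0\leq\beta_2\leq\beta_4$.
\end{corollary}
\begin{proof}
The symplectic class gives $\beta_2\geq1=\beta_0$. By Poincar\'e duality, the bound reads $3\beta_2\leq2\beta_2+\beta_4$ for $d=4$, and $4\beta_2\leq2\beta_2+2\beta_4$ for $d=5$.
\end{proof}

For the rest of the section $\Ga$ is as in Theorem~\ref{thm:bound}.

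\begin{definition}
A set $F\subseteq E$ is {\it thick} if every cut that meets $F$ contains at least $d-1$ edges of $F$. We write $\pi(F)$ for the number of components of the graph $(V,F)$, isolated vertices included, and $Z(F)$ for the space of $z\in Z_{d-3}$ with $\supp z\subseteq F$.
\end{definition}

A union of thick sets is clearly thick. By the Cut Lemma, the support of every $z\in Z_{d-3}$ is thick. The following count replaces \cite[Proposition 5.7]{Luo}.

\begin{proposition}\label{prop:count}
Every thick set $F\neq E$ satisfies
\[
\dim Z(F)\leq\frac{2|F|}{d-1}+\pi(F)-m.
\]
\end{proposition}
\begin{proof}
We use induction on $|F|$. For $F=\emptyset$ both sides are zero. Otherwise, as $\Ga$ is connected, some vertex $v$ lies both on an edge $e\in F$ and on an edge outside $F$. Let $F'\subseteq F$ be the union of the supports of all $z\in Z(F)$ with $z(e)=0$. Then $F'$ is thick, and
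\begin{equation}\label{eq:drop}
\dim Z(F)\leq\dim Z(F')+1.
\end{equation}
At most $d-2$ edges at $v$ belong to $F'$, so by thickness none does. In particular $|F'|<|F|$.

Let $s$ be the number of components of $(V,F')$ whose cut meets $F$; the component $\{v\}$ is one of them. The other $\pi(F')-s$ components are also components of $(V,F)$, and none of them contains $v$, so $\pi(F)\geq\pi(F')-s+1$. Each of the $s$ cuts contains at least $d-1$ edges of $F$, none of them in $F'$, and an edge lies in at most two of these cuts. Therefore
\[
\frac{2(|F|-|F'|)}{d-1}\geq s\geq\pi(F')-\pi(F)+1.
\]
So the right-hand side of the claimed inequality is larger for $F$ than for $F'$ by at least $1$. Together with \eqref{eq:drop} and the inequality for $F'$, this proves it for $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $F$ be $E$ with one edge removed. By Theorem~\ref{thm:edge}, $F$ is thick and $\pi(F)=1$. Also $2|F|=dm-2$. Propositions~\ref{prop:dim} and~\ref{prop:count} give
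\[
c_{d-1}+2=\dim Z_{d-3}\leq\dim Z(F)+1\leq\frac{dm-2}{d-1}-m+2=\frac{m-2}{d-1}+2.
\]
The statement about $M$ follows from \eqref{eq:betti}.
\end{proof}

\begin{example}
Blowing up $\C P^d$ equivariantly at a fixed point $j$ times in succession gives $\beta_2=j+1$ and $m=d+1+j(d-1)$, so the bound is attained. For a toric manifold whose polytope has $n$ facets, $\beta_2=n-d$, and the bound is Barnette's inequality $m\geq(d-1)(n-d)+2$ for simple polytopes \cite{Barnette}.
\end{example}

\section{\bf Hamiltonian GKM manifolds with arbitrary moment map}\label{sec:all}

General position entered the proofs of Theorems~\ref{thm:edge} and~\ref{thm:bound} only through part (b) of the Cut Lemma, to tell two edges apart. For a manifold, Morse theory can do this even when the edges lie on one line. In this section $\Ga$ is the GKM graph of a Hamiltonian GKM manifold $M$ of dimension $2d\geq4$, and nothing is assumed about its moment map $\phi$. The ends of an edge still have distinct images, and the edges at any one vertex have distinct directions.

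\begin{theorem}\label{thm:all}
The graph $\Ga$ is $d$-edge-connected, and $\beta_2(M)\leq\dfrac{m-2}{d-1}$.
\end{theorem}

Call $\xi\in\R^2$ {\it generic} if it is normal to no edge, and call an edge from $v$ to $w$ {\it descending} at $v$ if $\phi(w)\cdot\xi<\phi(v)\cdot\xi$. We use the following standard result of Kirwan, translated to the graph.

\begin{lemma}[\cite{Kirwan}; see {\cite[Lemma 2.5]{GT}}]\label{lem:kirwan}
Let $\xi$ be generic, and let $v$ be a vertex with $\sigma$ descending edges. There is a class $\tau\in H_\T^\sigma(\Ga)$ such that $\tau_v$ is the product of the $\alpha(e)$ over these edges, and $\tau_w=0$ for every $w\neq v$ with $\phi(w)\cdot\xi\leq\phi(v)\cdot\xi$.
\end{lemma}

\begin{lemma}\label{lem:separate}
Let $k\geq d-3$, and let $S\subseteq E$ with $1\leq|S|\leq k+1$. Then some class of degree at most $k$ is non-zero on exactly one edge of $S$.
\end{lemma}
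\begin{proof}
Suppose the edges of $S$ lie on $\ell$ distinct lines. For each such line $L$, a product of $\ell-1$ classes $\omega_p$ gives a class $g_L$ that is non-zero on the edges of $S$ lying on $L$ and zero on the rest of $S$. If some $L$ carries only one edge of $S$, then $g_L$ is the required class. So we may assume $2\ell\leq k+1$.

Fix one of the lines $L$, and non-zero vectors $\eta$ parallel to $L$ and $\xi_0$ normal to $L$. Measure height along $L$ by $\phi\cdot\eta$. Among the edges of $S$ on $L$, let $e$ be one whose lower end $v$ is highest. The other $d-1$ edges at $v$ are transverse to $L$. Replacing $\xi_0$ by $-\xi_0$ if necessary, we may assume that $\phi\cdot\xi_0$ decreases from $v$ along at most half of them. For small $\varepsilon>0$ the vector $\xi=\xi_0+\varepsilon\eta$ is generic, $e$ is not descending at $v$, and $v$ has $\sigma\leq(d-1)/2$ descending edges.

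Take $\tau$ from Lemma~\ref{lem:kirwan}. The descending edges are transverse to $L$, so $\tau(e)\neq0$. Any other edge $e'$ of $S$ on $L$ has lower end $w\neq v$ with $\phi(w)\cdot\xi\leq\phi(v)\cdot\xi$, so $\tau(e')=0$. Thus $e$ is the only edge of $S$ on which $g_L\tau$ is non-zero. The degree of this class is an integer satisfying
\[
\ell-1+\sigma\leq\frac{k-1}{2}+\frac{d-1}{2}\leq k+\frac12,
\]
so it is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (a) of the Cut Lemma does not use general position. Together with Lemma~\ref{lem:separate}, it gives part (b) for all $k\geq d-3$. These are the only values of $k$ for which (b) is used in Proposition~\ref{prop:dim}, Theorem~\ref{thm:edge}, Proposition~\ref{prop:count} and Theorem~\ref{thm:bound}, so their proofs apply unchanged.
\end{proof}

\begin{remark}
The edge-connectivity statement does not extend to abstract GKM graphs. By \cite[Section 7]{GKZ}, an orientable one of degree at least $2$ is always $2$-edge-connected, but Luo's stronger conclusion can fail. We make no claim about Theorem~\ref{thm:vertex} without general position, since its proof uses that hypothesis a second time.
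\end{remark}

\begin{thebibliography}{99}

\bibitem{Barnette} D. Barnette, \emph{The minimum number of vertices of a simple polytope}, Israel J. Math. \textbf{10} (1971), 121--125.

\bibitem{Cho} Y. Cho, \emph{Unimodality of Betti numbers for Hamiltonian circle actions in dimension ten}, arXiv:2611.38693.

\bibitem{CK} Y. Cho and M. K. Kim, \emph{Unimodality of the Betti numbers for Hamiltonian circle action with isolated fixed points}, arXiv:1309.1322.

\bibitem{GKZ} O. Goertsches, P. Konstantis and L. Zoller, \emph{On orientability, Poincar\'e duality, and connectivity of GKM graphs}, arXiv:2608.26999.

\bibitem{GT} R. F. Goldin and S. Tolman, \emph{Towards generalizing Schubert calculus in the symplectic category}, J. Symplectic Geom. \textbf{7} (2009), 449--473; arXiv:0904.1245.

\bibitem{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

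\bibitem{GZ} V. Guillemin and C. Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. \textbf{107} (2001), 283--349.

\bibitem{Banff} L. Jeffrey, T. Holm, Y. Karshon, E. Lerman and E. Meinrenken, \emph{Moment maps in various geometries}, BIRS workshop report, 2005.

\bibitem{Kirwan} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{Luo} S. Luo, \emph{On graph cohomology and Betti numbers of Hamiltonian GKM manifolds}, arXiv:1206.6111.

\bibitem{Luo2} S. Luo, \emph{Lower bound for the rank of rigidity matrix of 4-valent graphs under various connectivity assumptions}, arXiv:1207.3319.

\end{thebibliography}

\end{document}
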